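\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bv}{\mathbf v}
\newcommand{\br}{\mathbf r}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\Gc}{\Gamma_{coll}}
\begin{document}

\title{Damping of the monopole-quadrupole mode of an elongated thermal gas beyond the Gaussian ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article treats the lowest $m=0$ mode of a trapped classical gas with the linearized Boltzmann equation, without any closure or cutoff prescription. At every collision rate the axial response has exactly the usual relaxation form, with a relaxation time that depends on frequency. The real part of this time always exceeds the value given by the Gaussian ansatz. We then solve the hydrodynamic limit of a cigar shaped cloud, $\omega_\parallel\ll\Gc\lesssim\omega_\perp$. The damping rate is larger than the accepted one by a factor $\beta R/\sqrt\pi$, where $Re^{R^2/2}=\Gc/\omega_\parallel$ and $\beta\ge 8/7$ is a pure number fixed by a variational formula. This factor grows without bound, as the square root of a logarithm. The error estimate is sharp enough to decide between the two ways in which the edge of the cloud has been treated so far. Consequences for the measurement of collision rates are examined at the end.
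\end{abstract}
\maketitle

\section{Introduction}

The shape oscillations of a trapped gas above the Bose-Einstein transition measure how often its atoms collide. In an elongated trap, the frequency of the lowest monopole-quadrupole mode goes from $2\omega_\parallel$ without collisions to $\sqrt{12/5}\,\omega_\parallel$ in the hydrodynamic regime \cite{Griffin97}. Leduc {\it et al.} \cite{Leduc02} followed most of this crossover with metastable helium. They deduced the elastic collision rate $\Gc$ from the relation
\begin{equation}
\omega^2=4\omega_\parallel^2-\frac{(8/5)\,\omega_\parallel^2}{1-i\omega\tau_0},\qquad \tau_0=\frac{3}{2\Gc},
\label{GO}
\end{equation}
which Gu\'ery-Odelin {\it et al.} \cite{Guery99} had obtained from a Gaussian ansatz. The rate came out much smaller than expected. Buggle {\it et al.} \cite{Buggle05} later mapped the crossover with rubidium and found agreement with Eq.~(\ref{GO}), with densities known to about 30\%.

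The error of Eq.~(\ref{GO}) is not controlled. Simulations and fourth-order moment calculations indicate that the ansatz gives too short a relaxation time \cite{Guery99,Lepers10,Chiacchiera11}. In the hydrodynamic limit there is a further difficulty: the viscosity does not depend on the density, so that the dissipation integral diverges outside the cloud. Kavoulakis, Pethick and Smith \cite{Kavoulakis98} cut it off at unit optical depth. They found a damping proportional to $(\ln\Gc)^{3/2}/\Gc$ for a cloud which is opaque in all directions. Other authors use a local viscosity that depends on frequency \cite{Nikuni04,Schafer14}. Neither prescription was derived from a solution of the kinetic equation at the edge. Moreover the elongated clouds of \cite{Leduc02,Buggle05,Meppelink09} have $\Gc<\omega_\perp$ and are not radially opaque. In that regime Meppelink {\it et al.} \cite{Meppelink09} observed an enhanced heat conduction, which they attributed in part to atoms orbiting around the dense core.

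The present article obtains two results from the three-dimensional linearized Boltzmann equation. The first, Eqs.~(\ref{exact})--(\ref{sum}), is an exact form of Eq.~(\ref{GO}) which fixes the sign of its error at every collision rate. The second and main one is the damping rate for $\omega_\parallel\ll\Gc\lesssim\omega_\perp$,
\begin{equation}
\Gamma_Q=\frac{6\,\omega_\parallel^2}{5\,\Gc}\times\frac{\beta R}{\sqrt\pi},\qquad Re^{R^2/2}=\frac{\Gc}{\omega_\parallel},
\label{main}
\end{equation}
where the first factor is the prediction of Eq.~(\ref{GO}). Its precise meaning is given by the error bounds (\ref{tauR}) and (\ref{time}). We first set up the kinetic equation and the parameters $\beta$ and $R$. We then derive the exact response, construct the flow from the center of the cloud out to the collisionless region, and bound the error. A comparison with earlier work closes the article.

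\section{Harmonic trapping and kinetic description}

The model is that of \cite{Guery99}: classical atoms with a constant isotropic cross section $\sigma$, in an axially symmetric harmonic trap, without mean field or losses. Time is measured in units of $1/\omega_\parallel$. The axial position $z$, the transverse position $\br$ and the velocity $\bv=(\bv_\perp,v)$ are measured in units of their thermal widths, so that the equilibrium distribution $f_{eq}$ is a standard Gaussian. We put
$$g=\Gc/\omega_\parallel,\qquad \Omega=\omega_\perp/\omega_\parallel,\qquad k=g/\Omega=\Gc/\omega_\perp .$$
A distribution $f_{eq}(1+f)$ evolves to first order according to
\begin{equation}
\partial_tf+Sf+\cL f=0,\qquad S=S_z+\Omega S_\perp,\qquad \cL=\kappa(z)\,n(r)\,L,
\label{B}
\end{equation}
$$S_z=v\partial_z-z\partial_v,\quad S_\perp=\bv_\perp\!\cdot\nabla_\br-\br\cdot\nabla_{\bv_\perp},\quad \kappa=ge^{-z^2/2},\quad n=e^{-r^2/2}.$$
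All functions below are invariant under rotations and reflections of the transverse plane, and under $(z,v)\to(-z,-v)$.

The linearized hard-sphere operator $L$ acts on $\bv$ only. We use its classical properties \cite{Grad63}. It is self-adjoint for the Maxwellian weight $M$, and its null space is spanned by $1,\bv,|\bv|^2$. It has the form $L=\nu-K$, where $\nu$ is comparable to $1+|\bv|$ and has bounded derivatives of all positive orders. On functions orthogonal to the null space, $\int\bar fLf\,M\gtrsim\int\nu|f|^2M$. Acting on $M^{1/2}f$, the operator $K$ has the kernel
\begin{equation}
\frac{C_1}{|\bv-\bv'|}\exp\Big[-\frac{|\bv-\bv'|^2}{8}-\frac{(|\bv|^2-|\bv'|^2)^2}{8|\bv-\bv'|^2}\Big]-C_2|\bv-\bv'|\,e^{-(|\bv|^2+|\bv'|^2)/4}.
\label{kernel}
\end{equation}
Constants implied by $\lesssim$ and $O(\cdot)$ never depend on $g$ or $\Omega$.

We write $\av{\cdot}$ for the equilibrium average over $(\br,\bv)$ at fixed $z$. The scalar product and the dissipation are
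\begin{equation}
(f|f')=\frac1{g\sqrt{2\pi}}\int\kappa\av{\bar ff'}\,dz,\qquad D(f)=(f|\cL f)=\frac1{g\sqrt{2\pi}}\int\kappa^2\av{\bar f\,nLf}\,dz .
\label{D}
\end{equation}
The part $S+\kappa n\nu$ is integrated along trajectories and $\kappa nK$ is bounded. Thus Eq.~(\ref{B}) defines a contraction semigroup, with ${\rm Re}\,(f|(S+\cL)f)=D(f)$.

We shall often need the polynomials
$$E=\tfrac12(r^2+v_\perp^2),\quad H=E+\tfrac12v^2,\quad e=H-\tfrac52,\quad Q=v^2-\tfrac12E,\quad q=\sqrt{2/5}\,Q .$$
The transverse energy $E$ has the probability density $E\exp(-E)$. The functions $1,v,e,Q,v(e-1)$ are orthogonal, with mean squares $1,1,\frac52,\frac52,\frac72$, and
\begin{equation}
v^2=1+\tfrac25e+\tfrac45Q .
\label{v2}
\end{equation}

\section{Relevant parameters}

\subsection{Elastic collision rate}

As in \cite{Leduc02,Guery99}, $\Gc$ is the product of $\sigma$, the mean density and the mean relative speed. The collision integral evaluated in \cite{Guery99} then reads $\int pLp\,M=\frac45\,2^{3/2}\int p^2M$ for any traceless quadratic form $p(\bv)$. The traceless part of $q$ has mean square $5/6$, and the average of $\kappa n$ is $2^{-3/2}g$. Therefore
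\begin{equation}
D(q)=2g/3=1/\tau_0 .
\label{tau0}
\end{equation}

\subsection{Bulk viscosity of the cigar}

The transverse motion is periodic. Let $\Pi$ be the average over one period, and call $f$ {\it averaged} if $\Pi f=f$. On such functions collisions act through $\Lambda=\Pi\,nL\,\Pi$, with the loss rate $\bar\nu=\Pi(n\nu)$. This rate is arbitrarily small on wide circular orbits. However $\Pi r^2=E$, so that Jensen's inequality gives
\begin{equation}
\bar\nu\gtrsim \exp(-E/2).
\label{jensen}
\end{equation}
We use the dual norms $|f|_\pm=\av{\bar\nu^{\pm1}|f|^2}^{1/2}$. By Eq.~(\ref{jensen}), both are finite for polynomials in $v$ and $E$. Three properties of $\Lambda$ are needed.

{\it (i) Its null space is spanned by $1,v,e$.} A null function has the form $a(\br)+\mathbf b(\br)\cdot\bv+c(\br)|\bv|^2/2$ and satisfies $S_\perp f=0$. Sorting the powers of $\bv$ shows that $c$ and $b_z$ are constant, that $\nabla a=c\,\br$, and that $\mathbf b_\perp$ is a rigid rotation about the axis. Reflection symmetry excludes the rotation.

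{\it (ii) One has $\av{\bar f\Lambda f}\gtrsim|f|_+^2$ when $f$ is averaged and orthogonal to $1,v,e$.} Otherwise there is a sequence of such functions with $|f_j|_+=1$ and $\av{\bar f_j\Lambda f_j}\to0$. By (i) it tends weakly to zero. By the coercivity of $L$, the part of $f_j$ which is locally orthogonal to $1,\bv,|\bv|^2$ tends to zero with the weight $n\nu$.

It remains to treat the five velocity moments of $f_j$, as functions of $\br$. Velocities above a large value $V$ contribute uniformly little to them, so we may insert a smooth cutoff. We have $\bv_\perp\cdot\nabla_\br f_j=\nabla_{\bv_\perp}\cdot(\br f_j)$, with $f_j$ locally bounded in $L^2$. The averaging lemma \cite{DiPerna89} states that the truncated moments are then locally bounded in the Sobolev space $H^{1/4}$. They therefore tend to zero in $L^2$ on every disk $r<r_0$. Outside the disk, Eq.~(\ref{jensen}) gives $n/\bar\nu\lesssim\exp[(V^2-r_0^2)/4]$ for $|\bv|\le V$, so that this region also contributes uniformly little. Hence $|f_j|_+\to0$, a contradiction.

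By the Lax-Milgram theorem, each averaged $y$ orthogonal to $1,v,e$ with $|y|_-<\infty$ thus has a unique preimage $\Lambda^{-1}y$ orthogonal to $1,v,e$.

{\it (iii) Each norm $|(1+H)^i\partial_v^j\Lambda^{-1}y|_+$ is bounded by finitely many of the norms $|(1+H)^{i'}\partial_v^{j'}y|_-$.} We start from a consequence of (ii),
$$|f|_+\lesssim|\Lambda f|_-+|\av f|+|\av{vf}|+|\av{ef}| .$$
The kernel (\ref{kernel}) and all its derivatives under $\partial_v+\partial_{v'}$ are $O(|\bv-\bv'|^{-1}\exp(-c|\bv-\bv'|^2))$. The repeated commutators of $L$ with $M^{-1/2}\partial_vM^{1/2}=\partial_v-v/2$ are therefore bounded. This derivative commutes with $n$ and $\Pi$. Applying the inequality to difference quotients bounds its powers by induction. In the three moments, the quotient is moved onto the polynomial.

Next take $W=\min(\sqrt{1+H},N)$, which also commutes with $n$ and $\Pi$. Uniformly in $N\ge1$,
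$$|W^i(\bv)-W^i(\bv')|\lesssim(1+|\bv-\bv'|)^i\,W^{i-1}(\bv') .$$
The commutator of $L$ with $W^i$ thus costs only $W^{i-1}$. A second induction and the limit $N\to\infty$ give (iii).

We can now define
\begin{equation}
\chi=\Lambda^{-1}q,\qquad \zeta=\av{q\chi},\qquad
\beta=\zeta\av{q\Lambda q}=\av{q\Lambda q}\sup_{f=\Pi f}\frac{\av{qf}^2}{\av{f\,nLf}} .
\label{beta}
\end{equation}
By uniqueness $\chi$ is real, and even under $v\to-v$ and $\bv\to-\bv$. The coefficient $\zeta$ is a bulk viscosity: it describes the lag of the transverse energy behind an axial compression. The number $\beta$ is finite and contains no parameter.

The Gaussian ansatz corresponds to the trial function $f=v^2$, for which the expression in Eq.~(\ref{beta}) equals 1. A better one is $f=v^2+c\,\ell^2$, where $\ell=rv_\varphi$ is the angular momentum. One has $\av{Qf}=2(1-c)$. The traceless parts of $v^2$ and $v_\varphi^2$ have equal norms and correlation $-\frac12$. With the extra weight $n$, the means of $r^2$ and $r^4$ are 1 and 2. The expression becomes $(1-c)^2/(1-c+2c^2)$, and $c=-\frac13$ gives
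\begin{equation}
\beta\ge8/7 .
\label{87}
\end{equation}

\subsection{Length of the hydrodynamic region}

The optical depth along the axis from $z$ to infinity is of order $\kappa(z)/z$. We define $R$ by $\kappa(R)=R$, as in Eq.~(\ref{main}). For large $g$,
\begin{equation}
R=\sqrt{2\ln g}-\frac{\ln\ln g}{2\sqrt{2\ln g}}+O\big((\ln g)^{-1/2}\big).
\label{R}
\end{equation}
We use the variable $\xi=(z^2-R^2)/2$ and call the region $-1\le\xi\le0$ the {\it layer}. One has $\kappa=R\exp(-\xi)$. Since $-\xi\ge R(R-z)/2$ for $0\le z\le R$, one also has, for each $c>0$,
\begin{equation}
\int_0^Re^{c\xi}\,dz\lesssim 1/R .
\label{int}
\end{equation}

\section{Generation and detection of the mode}

A short pulse of the axial curvature prepares the perturbation $f(0)=zv$. We follow $C(t)=(zv|f(t))$, which is half the time derivative of the mean square length of the cloud. Let $\hat C(s)$ be its Laplace transform, with ${\rm Re}\,s>0$. In this section $g$ and $\Omega$ are arbitrary.

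We use Mori's projection method \cite{Mori65}. Let $\cP$ be the orthogonal projection on the span of $1,z^2,zv,e,q$, and $\cP'=1-\cP$. The operator $S$ is antisymmetric and preserves this span, so it commutes with $\cP$. The operator $\cL$ annihilates the first four functions. Put
$$B=\cP'(s+S)+\cL,\qquad b=\cP'\cL q,\qquad h_0=q-\big[s+\cP'(S+\cL)\cP'\big]^{-1}b .$$
The inverse exists, because removing the off-diagonal blocks of $S+\cL$ is a bounded change which preserves the contraction property. Also $b\ne0$, since $\cL q$ is not a polynomial. By construction $Bh_0=\mu q$, with $\mu(s)=(\cL q|h_0)$. Taking the scalar product with $h_0$ gives
$${\rm Re}\,\mu={\rm Re}\,s\,\|\cP'h_0\|^2+D(h_0)>D(h_0)\ge\tau_0|\mu|^2 .$$
The last step is the Cauchy-Schwarz inequality for $D$, with Eq.~(\ref{tau0}). We may thus set $\tau(s)=1/\mu$ and $h=\tau h_0$, so that
\begin{equation}
Bh=q,\qquad \tau(s)=(q|h).
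\label{cell}
\end{equation}

The equation $(s+S+\cL)\hat f=zv$ now closes on $z^2-1$, $zv$, $e$ and $h_0$. By Eq.~(\ref{v2}), $S(zv)=-(z^2-1)+\frac25e+\frac45Q$. These three orthogonal terms have mean squares $2,\frac25,\frac85$, and $S$ maps each of them to a multiple of $zv$. Eliminating them results in
\begin{equation}
\frac1{\hat C(s)}=s+\frac{12}{5s}+\frac85\,\frac{\tau(s)}{1+s\tau(s)} .
\label{exact}
\end{equation}
With $\tau(s)$ replaced by $\tau_0$ and $s=-i\omega$, the zeros of the right-hand side are the solutions of Eq.~(\ref{GO}). The inequality for $\mu$ becomes
\begin{equation}
{\rm Re}\,\tau(s)>\tau_0\qquad\text{for all }{\rm Re}\,s>0 .
\label{ineq}
\end{equation}

The excess has a fixed area. As $s\to+\infty$ one has $\mu=1/\tau_0-\|b\|^2/s+o(1/s)$, so that $s(\tau-\tau_0)\to\tau_0^2\|b\|^2$. The function $\tau-\tau_0$ is analytic with a positive real part. By the Herglotz representation, this real part is the Poisson integral of a positive measure whose mass is fixed by that limit. For every $s_0>0$ one finds
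\begin{equation}
\frac1\pi\int\big[{\rm Re}\,\tau(s_0-i\omega)-\tau_0\big]d\omega=\tau_0^2\|\cL q\|^2-1\ \ge\ \frac{16}{5\sqrt3}-1\simeq0.85 .
\label{sum}
\end{equation}
The bound comes from keeping only the traceless quadratic part of $Lq$, which gives $\|\cL q\|^2\ge3^{-3/2}g^2\cdot\frac{128}{25}\cdot\frac56$. The area depends on neither $g$ nor $\Omega$.

\section{Flow in the hydrodynamic regime}

From now on $g$ is large and
\begin{equation}
{\rm Re}\,s>0,\qquad \tfrac12\le|s|\le2 .
\label{range}
\end{equation}
All estimates are uniform in this range. We build an approximate solution of Eq.~(\ref{cell}) from six averaged pieces and one transverse correction. Formulas are written for $z\ge0$ and extended by symmetry. We fix a smooth step $\eta$, equal to 0 below $-1$ and to 1 above 0. Its argument is $\xi$ unless another one is shown, and $\eta',\eta''$ are its derivatives with respect to that argument.

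We say that an averaged function $y$ is {\it of order} $\varphi(z)$ if, for all $i,j$,
$$|(1+H)^i\partial_v^jy|_-+R^{-1}|(1+H)^i\partial_v^j\partial_zy|_-\lesssim\varphi(z).$$
Its {\it defects} of mass, momentum and energy are
$$(\delta_1,\delta_2,\delta_3)=\kappa\,(\av y,\av{vy},\av{ey}).$$
We call $y$ a {\it remainder} if it vanishes for $z\ge R$, is of order $e^{\xi/2}$, and has $\delta_1$, $\delta_2/R$ and $\delta_3$ of order $e^{\xi/5}$. Collisions cannot relax a defect, so the defects will have to cancel exactly.

\subsection{Dense region}

The Chapman-Enskog solution is $\chi/\kappa$. We cut it off in the total energy, which $S_z$ conserves:
$$f_1=[1-\eta(\xi+H)]\frac\chi\kappa,\qquad y_1=(s+S_z)f_1=\frac{1-\eta(\xi+H)}\kappa\,\big[s\chi+z(v-\partial_v)\chi\big].$$
On the support $E\le-\xi$, so that Eq.~(\ref{jensen}) gives $|\cdot|_-\lesssim e^{-\xi/2}|\cdot|_+$. Since $R/\kappa=e^\xi$, property (iii) shows that $y_1$ is of order $e^{\xi/2}$.

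Without the cutoff the three defects would vanish, because $v-\partial_v$ is the adjoint of $\partial_v$ and $\chi$ is orthogonal to $1,v,e$. They therefore come from $H\ge-\xi-1$ only. A polynomial restricted to this set has $|\cdot|_-\lesssim e^{\xi/5}$, by Eq.~(\ref{jensen}). By parity in $v$, the term containing $z$ contributes only to $\delta_2$. Hence $y_1$ is a remainder.

\subsection{Collisionless region}

Beyond $R$ we integrate along free trajectories, starting from their turning point. The time elapsed since that point is $t=-\arctan(v/z)$. A solution of $(s+S_z)Up=p$ is
$$Up=-\int_0^ve^{-s(t-t')}\,p(z',v',E)\,\frac{dv'}{z'},\qquad z'=\sqrt{z^2+v^2-v'^2},$$
where $t'=-\arctan(v'/z')$. Here $z'\ge z$ and $|t-t'|\le\min(\pi/2,|v|/z)$. For $z\ge1$ it follows that
\begin{equation}
U(zv)=O(1),\qquad z\,UQ=-\big(\tfrac13v^3-\tfrac12Ev\big)+O(1/z).
\label{U}
\end{equation}
These bounds hold up to powers of $1+H$, and also after differentiation in $z$ or $v$.

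We take $f_2=\eta\,Uq$, so that
$$(s+S_z)f_2=\eta q+y_2,\qquad y_2=\eta'zv\,Uq .$$
The leading term in Eq.~(\ref{U}) carries neither mass nor energy, since
$$\av{v(\tfrac13v^3-\tfrac12Ev)}=1-1=0,\qquad \av{vH(\tfrac13v^3-\tfrac12Ev)}=\tfrac52+2-\tfrac32-3=0 .$$
As $\kappa\lesssim R$ in the layer, $y_2$ is a remainder.

\subsection{Conservation laws}

Three more pieces serve to cancel the total defects. The first is an ideal flow which exchanges mass between the layer and the core. For an odd function $u(z)$, put
$$f_E=a+uv+\theta e,\qquad a=-\frac{u'-zu}s,\qquad \theta=-\frac{2u'}{5s},\qquad \alpha=-\tfrac57(1+s^2).$$
Equation (\ref{v2}) gives
$$(s+S_z)f_E=-\frac7{5s}(u''-zu'+\alpha u)\,v+\tfrac45u'Q+\theta'v(e-1).$$
We choose $u(0)=u'(0)=0$ and $u''=Az\,{}_1F_1(\frac{3-\alpha}2;\frac32;\frac{z^2}2)$. Then $u''-zu'+\alpha u=Az$, as one checks by differentiating twice. The first term above is thus $\lambda zv$, with $\lambda=-7A/5s$.

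In the range (\ref{range}) one has ${\rm Re}\,\alpha\le15/7<3$. The standard asymptotic form of ${}_1F_1$ then gives, uniformly in $s$,
$$u^{(j)}\sim A\,c(\alpha)\,z^{j-1-\alpha}e^{z^2/2}\qquad(z\to\infty),$$
with $|c(\alpha)|$ bounded above and below. We fix $A$ by $u(R)=R^{-2}$. Then $g|\lambda|$ is at most a power of $R$. Treating $z\le R/2$ and $z\ge R/2$ separately, one finds $|u^{(j)}|\lesssim R^{j-2}e^{\xi/2}$ on $[0,R]$. In the layer, as $g\to\infty$,
\begin{equation}
R\kappa u\to1,\qquad\kappa a\to0,\qquad\kappa\theta\to-2/(5s).
\label{layer}
\end{equation}
We take $f_3=(1-\eta)f_E+\lambda\eta\,U(zv)$. It satisfies $(s+S_z)f_3=\lambda zv+y_3$, with
$$y_3=(1-\eta)\big[\tfrac45u'Q+\theta'v(e-1)\big]+\eta'zv\,\big[\lambda U(zv)-f_E\big].$$
This is a remainder. Its defects are confined to the layer, where they equal $-\kappa z\eta'\,(u,\,a+\theta,\,u)+O(R^2|\lambda|)$.

The other two pieces add mass and heat to the layer: $f_4=\eta'/\kappa$ and $f_5=\eta'e/\kappa$. Their images $y_4,y_5$ under $s+S_z$ are remainders, with defects
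$$\big(s\eta',\ z(\eta''+\eta'),\ 0\big)\qquad\text{and}\qquad\big(0,\ z\eta'',\ \tfrac52s\eta'\big).$$

To any remainder we associate the fluxes
\begin{equation}
J_1=-\int_0^z\delta_1,\qquad J_2=-\int_0^z(\delta_2+sJ_1),\qquad J_3=-\int_0^z(\delta_3+zJ_1).
\label{J}
\end{equation}
By Eq.~(\ref{int}), on $[0,R]$,
\begin{equation}
R|J_1|+|J_2|\lesssim e^{\xi/10},\qquad R|J_3|\lesssim1 .
\label{Jb}
\end{equation}
The end values $(RJ_1,J_2,RJ_3)$ at $z=R$ are therefore bounded. For $y_3,y_4,y_5$ they are, up to $o(1)$ and using Eq.~(\ref{layer}), the columns of
$$\begin{pmatrix}1&-s&0\\-2/(5s)&-1&0\\O(1)&O(1)&-5s/2\end{pmatrix}.$$
The determinant is $7s/2$. For large $g$ there are thus bounded numbers $c_3,c_4,c_5$ such that the three fluxes of $y_1+y_2+c_3y_3+c_4y_4+c_5y_5$ vanish at $R$. With these fluxes, extended by zero beyond $R$, we define
$$f_6=\kappa^{-1}\big[J_1v+\tfrac12J_2Q+\tfrac27(J_3-J_1)\,v(e-1)\big].$$
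The function $(s+S_z)f_6$ is of order $e^\xi$. Its defects follow from the identity
$$\kappa\av{pS_zf}=\partial_z\big(\kappa\av{vpf}\big)+z\kappa\av{f\partial_vp},\qquad p=1,v,e .$$
They are $(J_1',\,J_2'+sJ_1,\,J_3'+zJ_1)$, and by Eq.~(\ref{J}) they cancel all the previous ones.

The sum $f=f_1+f_2+c_3f_3+c_4f_4+c_5f_5+f_6$ therefore obeys
\begin{equation}
(s+S_z)f=\eta q+c_3\lambda zv+y,
\label{fy}
\end{equation}
where $y$ vanishes beyond $R$, is of order $e^{\xi/2}$, and is orthogonal to $1,v,e$ at every $z$. We may then put
$$Y=(1-\eta)\chi-\Lambda^{-1}y,\qquad\phi=Y/\kappa .$$
The function $\phi$ is close to $f$:
\begin{equation}
D(f-\phi)\lesssim1/(gR).
\label{Dsmall}
\end{equation}
Indeed $(1-\eta)f_E$, $f_4$ and $f_5$ do not dissipate. By Eq.~(\ref{D}), it is enough to check that each other term of $\kappa f-Y$ has $\int|\cdot|_+^2dz\lesssim1/R$:

- The difference $\kappa f_1-(1-\eta)\chi$ is $O(|\chi|)$ and vanishes unless $0\le R-z\le2(1+H)/R$. Its contribution is at most a multiple of $|\sqrt{1+H}\,\chi|_+^2/R$.

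- The two terms containing $U$ have norms $O(e^{-\xi})$ and vanish for $\xi\le-1$.

- The terms $\kappa f_6$ and $\Lambda^{-1}y$ are covered by Eqs.~(\ref{Jb}) and (\ref{int}).

\subsection{Finite radial frequency}

The operator
$$G=\frac1{2\pi}\int_0^{2\pi}(\vartheta-\pi)\exp(\vartheta S_\perp)\,d\vartheta$$
is bounded and antisymmetric. It commutes with $H$, $v$, $\partial_v$ and $\partial_z$, and satisfies $S_\perp G=1-\Pi$ and $\Pi G=0$. We put
$$\psi=G\,nLY,\qquad F=f-\psi/\Omega,\qquad d=(s+S_z)\psi/\Omega .$$
The function $\psi$ vanishes beyond $R$. By (iii), the mean squares at fixed $z$ of $\psi$ and $\partial_v\psi$ are bounded, and that of $\partial_z\psi$ is $O(R^2e^\xi)$, with any power of $1+H$ as a weight. Hence
\begin{equation}
\|\psi\|\lesssim1,\qquad D(\psi)\lesssim g,\qquad\|d\|\lesssim1/\Omega,\qquad\Pi d=0 .
\label{psi}
\end{equation}
Both $SF$ and $\nu F$ are square integrable, so that $F$ is in the domain of $B$. Since $\cL\phi=nLY$ and $\Lambda Y=(1-\eta)q-y$, Eq.~(\ref{fy}) becomes
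$$(s+S)F+\cL\phi=q+c_3\lambda zv-d .$$
One has $\cP\cL\phi=c_0q$, with $c_0=(q|\Lambda Y)=1+O(e^{-R^2/4})$. Applying $\cP'$ finally results in
\begin{equation}
BF=c_0q+\rho,\qquad\rho=\cL w-d,\qquad w=F-\phi .
\label{BF}
\end{equation}
By Eqs.~(\ref{Dsmall}) and (\ref{psi}),
\begin{equation}
D(w)+\frac{\|d\|^2}{{\rm Re}\,s}\ \lesssim\ \mathcal E\equiv\frac1{gR}+\frac g{\Omega^2}+\frac1{\Omega^2\,{\rm Re}\,s}.
\label{E}
\end{equation}

\section{Results, comparison with earlier theories}

We now turn the small residual into a bound on $\tau$, in the spirit of Prager and Synge \cite{Prager47}. As in Cercignani's variational principle \cite{Cercignani69}, we use the bilinear form $[f,f']$, defined as the full equilibrium average of $f(-\bv)f'(\bv)$. Velocity reversal changes the sign of $S$ and commutes with $\cL$, $\cP$ and $\Pi$. Thus $B$ is symmetric for this form.

Let $\Delta=F-c_0h$, so that $B\Delta=\rho$. From $[q,F]=[h,BF]=c_0\tau+[h,\rho]$ one obtains the identity
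\begin{equation}
c_0^2\tau=c_0[q,F]-[F,\rho]+[\Delta,\rho].
\label{id}
\end{equation}
Only the last term involves the unknown solution. To bound it, put
$$\mathcal N={\rm Re}\,(\Delta|B\Delta)={\rm Re}\,s\,\|\cP'\Delta\|^2+D(\Delta).$$
Since $\cP d=0$, the Cauchy-Schwarz inequality and Eq.~(\ref{E}) bound both $(\Delta|\rho)$ and $[\Delta,\rho]$ by a multiple of $\sqrt{\mathcal N\mathcal E}$. The first bound gives $\mathcal N\lesssim\mathcal E$. The second then gives $[\Delta,\rho]=O(\mathcal E)$.

Next we expand
$$[F,\rho]=[w,\cL w]+[(1-\eta)q-y,\,f-\phi]-\frac{[nLY,\psi]}\Omega+\frac{[\psi,d]}\Omega .$$
The first and last terms are $O(\mathcal E)$. So is $[y,f-\phi]$, by (ii) and Eq.~(\ref{Dsmall}), because $y$ has no defects and $\int|y|_-^2dz\lesssim1/R$. With $[q,F]=[q,f]$, Eq.~(\ref{id}) becomes
$$c_0^2\tau=[(1-\eta)q,\phi]+[\eta q,f]+(c_0-1)[q,f]+\frac{[nLY,\psi]}\Omega+O(\mathcal E).$$
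The four terms are evaluated as follows.

- By Eqs.~(\ref{D}) and (\ref{int}), the first is $[2R\zeta+O(1/R)]/(g\sqrt{2\pi})$.

- The region $\xi\ge-1$ has equilibrium weight $O(1/g)$, and there $\av{qf}=O(1/R)$. The second term is $O(1/(gR))$.

- For $|z|\le R$ one has $\kappa\av{qf}=O(1)$. Thus $[q,f]=O(R/g)$, and the third term is $O(Re^{-R^2/4}/g)$.

- In the fourth term, the part quadratic in $(1-\eta)\chi$ vanishes, because $nL\chi$ is even in $\bv$ and $G$ is antisymmetric. The rest is $O(e^{-R^2/4}/\Omega)$, and $e^{-R^2/4}/\Omega\le g/\Omega^2+e^{-R^2/2}/g$.

Hence $\tau=2R\zeta/(g\sqrt{2\pi})+O(\mathcal E)$. Since $1/\tau_0=g\av{q\Lambda q}/\sqrt2$, we have shown that, for $g$ large enough, for all $\Omega$, and for all $s$ in the range (\ref{range}),
\begin{equation}
\boxed{\ \frac{\tau(s)}{\tau_0}=\frac{\beta R}{\sqrt\pi}+O\Big(\frac1R+k^2+\frac{k^2}{g\,{\rm Re}\,s}\Big).\ }
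\label{tauR}
\end{equation}

It remains to pass to the time domain. Let $\Gamma_Q=6\beta R/(5\sqrt\pi\,g)$, which is Eq.~(\ref{main}) in our units, and $\epsilon=1/R^2+k^2/R$. Since $|C|\le1$, we may suppose that $\epsilon$ is small. We compare $C$ with the damped oscillator $C_0$ defined by $1/\hat C_0=s+12/(5s)+2\Gamma_Q$.

On the line $s=1/g-i\omega$, the functions ${\rm Re}\,\hat C/\pi$ and ${\rm Re}\,\hat C_0/\pi$ are probability densities in $\omega$. Their Fourier transforms are $e^{-|t|/g}C(|t|)$ and $e^{-|t|/g}C_0(|t|)$. In the window $1\le|\omega|\le1.9$, Eqs.~(\ref{exact}) and (\ref{tauR}) give $1/\hat C-1/\hat C_0=O(\epsilon\Gamma_Q)$, whereas ${\rm Re}\,(1/\hat C_0)\ge2\Gamma_Q$. The ratio of the two densities is thus $1+O(\epsilon)$ in the window. The second density has mass $1-O(\Gamma_Q)$ there, so the first has mass $O(\epsilon)$ outside. Their $L^1$ distance is therefore $O(\epsilon)$.

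Finally $C_0(t)=e^{-\Gamma_Qt}\cos(\sqrt{12/5}\,t)+O(\Gamma_Q)$, uniformly in $t\ge0$. We conclude that
\begin{equation}
\boxed{\ \sup_{0\le t\le g}\Big|C(t)-e^{-\Gamma_Qt}\cos\big(\sqrt{12/5}\;t\big)\Big|\ \lesssim\ \frac1{R^2}+\frac{k^2}R .\ }
\label{time}
\end{equation}
The interval covers a number of damping times proportional to $R$. The error tends to zero as $g\to\infty$ whenever $\Gc/\omega_\perp$ stays bounded.

These results can be compared with three earlier predictions.

- Equation (\ref{GO}) gives the damping rate $6/(5g)$. It is too small by the factor $\beta R/\sqrt\pi\sim\beta\sqrt{(2/\pi)\ln g}$. No rescaling of $\tau_0$ by a constant can repair it.

- The law $(\ln g)^{3/2}/g$ of \cite{Kavoulakis98} does not extend to $\Gc\lesssim\omega_\perp$, where the exponent is $1/2$. The transverse integral is already convergent in Eq.~(\ref{beta}), and only the axial one needs a cutoff. The coefficient is $\zeta$ instead of the shear viscosity.

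- For a radially collisionless cloud, $k^2\lesssim1/R$, Eq.~(\ref{time}) fixes the damping rate to a relative accuracy $O(1/\ln g)$. This resolves the second term of Eq.~(\ref{R}). The prescription of \cite{Nikuni04,Schafer14}, applied to the axial integral, divides $\zeta$ by $1+\omega^2\tau_{loc}^2$ with $\tau_{loc}\propto1/\kappa$. It cuts the integral at $\kappa\sim1$ and misses that term. The optical depth criterion of \cite{Kavoulakis98}, applied along the axis, gives it correctly. The physical reason is that an atom near the edge falls back into the cloud in a time $1/R$, much shorter than the period of the mode.

\section{Discussion}

A measured trace $C(t)$ determines $\tau(s)$ through Eq.~(\ref{exact}). By Eq.~(\ref{ineq}), the apparent collision rate $3/(2\,{\rm Re}\,\tau)$ is then a strict lower bound on $\Gc$. Since $\tau\to\tau_0$ at large $s$, its supremum over $s$ equals $\Gc$. This requires no knowledge of the atom number or of the scattering length. The statement concerns the Laplace transform of the trace, and a fit by one damped sinusoid is only an approximate way of evaluating it. Its sign agrees with the numerical findings of \cite{Guery99,Lepers10}.

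The discrepancy reported in \cite{Leduc02} has the same sign, but the closure is unlikely to be its main cause. The scattering length is now known to be 7.512 nm \cite{Moal06} instead of 16 nm, which accounts for a factor 4.5 out of 20. The change of atom number noted in \cite{Leduc02} accounts for nearly 2 more, and a factor of about 2 is left. That experiment had $g\simeq5$ and $k<0.6$. With the lower bound (\ref{87}), the leading term of Eq.~(\ref{tauR}) is about 1.0, 1.2 and 1.7 for $g=5$, 10 and 100. This slow growth is consistent with the success of Eq.~(\ref{GO}) in \cite{Guery99,Buggle05}.

These figures are only indicative. The constants in the error terms have not been evaluated, $R$ is about 1.5 for $g=5$, and we have given only a lower bound on the value of $\beta$. A test of Eq.~(\ref{main}) calls for a very elongated trap, such as that of \cite{Meppelink09}, where $g\simeq10$ was reached with $k\simeq0.15$. The signature is that $(\Gamma_Q\Gc/\omega_\parallel^2)^2$ does not saturate. It grows as $(72\beta^2/25\pi)\ln(\Gc/\omega_\parallel)$.

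In conclusion, the relaxation formula used to analyze the monopole-quadrupole mode becomes exact with a frequency dependent relaxation time, whose real part the Gaussian ansatz always underestimates. For an elongated cloud the hydrodynamic damping has been derived from the Boltzmann equation with a controlled error, including the position of the edge at which dissipation stops.

\end{document}
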